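\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Di}[1]{{\mathcal D}^{1,2}(#1)}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Singularity of eigenfunctions: a short proof]{Singularity of
eigenfunctions at the junction of shrinking tubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abatangelo, Felli and Terracini found the exact size and shape of the
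exponentially small part of a weighted Dirichlet eigenfunction that
passes from one half-space to another through a thin tube. We give a
short proof of their theorem. The traces of the eigenfunction on the two
ends of the tube satisfy two exact linear equations, from which the
asymptotics can be read off. No monotonicity formula, comparison
argument or extraction of subsequences is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

When two chambers communicate through a thin tube, a Dirichlet
eigenfunction typically lives in one of them and leaves only an
exponentially small tail in the other. We refer to \cite{GN} for a
survey of localization phenomena, to \cite{daners} for spectral
stability, to \cite{AFT2,AO,FO} for sharp rates of convergence of the
eigenvalues, and to \cite{BHM,DGM} for exponential lower bounds on
eigenvalue splittings and resonance widths.

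Felli and Terracini \cite{FT} showed that the normalized tail converges,
along subsequences, to a function with a singularity of order $N-1$ at
the junction. Abatangelo, Felli and Terracini \cite{AFT} then identified
the limit and computed the normalization. Their proof, the only one we
are aware of, rests on the Almgren frequency estimates of \cite{FT} and
on blow-up arguments at both junctions and inside the tube. Here we
prove their theorem directly, without using the lemmas of either paper.

We keep the setting of \cite{AFT}. Let $N\geq3$, $2^*=2N/(N-2)$, and
write $x=(x_1,x')\in\R\times\R^{N-1}$, ${\mathbf e}_1=(1,0,\dots,0)$.
With $\Sigma$ the open unit ball of $\R^{N-1}$ and $\e\in(0,1)$, put
\[
D^-=\{x_1<0\},\quad \mathcal C_\e=[0,1]\times\e\Sigma,\quad
D^+=\{x_1>1\},\quad \Omega^\e=D^-\cup\mathcal C_\e\cup D^+,
\]
and let $B_t^-=D^-\cap B({\mathbf 0},t)$,
$B_t^+=D^+\cap B({\mathbf e}_1,t)$. The weight
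$p\in C^1(\R^N)\cap L^\infty(\R^N)$ is subject to
\begin{align}
\label{eq:p}
&p\geq0,\qquad p,\ \ x\cdot\nabla p,\ \
\frac{\partial p}{\partial x_1}\in L^{N/2}(\R^N),\\
\label{eq:p2}
&p\not\equiv0\text{ in }D^-,\qquad p\not\equiv0\text{ in }D^+,\qquad
p=0\text{ in }B_3^-\cup\mathcal C_1\cup B_3^+.
\end{align}
The space $\Di\Omega$ is the completion of $C_{\rm c}^\infty(\Omega)$ in
the Dirichlet norm; extending by zero, we regard it as a closed subspace
of $\Di{\R^N}$. The eigenvalues of $-\Delta\varphi=\lambda p\varphi$ in
$\Di\Omega$, counted with multiplicity, are written $\lambda_k(\Omega)$
and form the set $\sigma_p(\Omega)$. We fix
$\lambda_0=\lambda_{k_0}(D^+)$ and an associated eigenfunction
$u_0\in\Di{D^+}$, and suppose that
\begin{align}
\label{eq:simple}
&\lambda_0\text{ is simple and }
\frac{\partial u_0}{\partial x_1}({\mathbf e}_1)>0,\\
\label{eq:nonres}
&\lambda_0\notin\sigma_p(D^-).
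\end{align}
The family to be studied is the one given by spectral stability
\cite[Example 8.2, Corollary 4.7, Remark 4.3]{daners}: if
$\lambda_0=\lambda_{\bar k}(D^-\cup D^+)$, then for small $\e$ the
eigenvalue $\lambda_\e=\lambda_{\bar k}(\Omega^\e)$ is simple and has an
eigenfunction $u_\e\in\Di{\Omega^\e}$ with
\begin{equation}\label{eq:ue}
-\Delta u_\e=\lambda_\e p\,u_\e\text{ in }\Omega^\e,\qquad
\lambda_\e\to\lambda_0,\qquad u_\e\to u_0\text{ in }\Di{\R^N}
\quad\text{as }\e\to0^+.
\end{equation}

The statement involves three limit profiles. Let $\{\psi_j\}_{j\geq1}$
be an orthonormal basis of $L^2(\Sigma)$ made of eigenfunctions of the
(unweighted) Dirichlet Laplacian:
\[
-\Delta_{x'}\psi_j=\mu_j^2\psi_j,\qquad \psi_j\in H^1_0(\Sigma),\qquad
0<\mu_1<\mu_2\leq\cdots,\qquad\psi_1>0.
\]
In \cite{AFT}, $\mu_1$ and $\psi_1$ are called
$\sqrt{\lambda_1(\Sigma)}$ and $\psi_1^\Sigma$. After magnification, the
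right and the left junction become
\[
\widetilde D=D^+\cup\big((-\infty,1]\times\Sigma\big)
\qquad\text{and}\qquad
\widehat D=D^-\cup\big([0,+\infty)\times\Sigma\big).
\]
The first profile is the harmonic function $\Phi$ in $\widetilde D$,
vanishing on $\partial\widetilde D$, such that
\begin{equation}\label{eq:Phi}
\int_{(\widetilde D\setminus D^+)\cup B_R^+}
\big(|\nabla\Phi|^2+|\Phi|^{2^*}\big)\,dx<+\infty\ \text{ for all }R>1,
\qquad \int_{D^+}|\nabla(\Phi-(x_1-1))|^2dx<+\infty.
\end{equation}
The second is the harmonic function $\widehat\Phi$ in $\widehat D$,
vanishing on $\partial\widehat D$, such that
\begin{equation}\label{eq:hatPhi}
\int_{D^-}\big(|\nabla\widehat\Phi|^2+|\widehat\Phi|^{2^*}\big)\,dx
<+\infty,\qquad
\int_{\R\times\Sigma}\big|\nabla\big(\widehat\Phi-e^{\mu_1x_1}
\psi_1(x')\big)\big|^2dx<+\infty.
\end{equation}
Their existence and uniqueness will be reproved in Corollary
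\ref{c:profiles}.

To describe the third, let $\SN_-=\{\theta\in\SN:\theta_1<0\}$, let
$\omega_{N-1}$ be the area of $\SN$, and set
\[
\Psi^-(\theta)=-\frac{\theta_1}{\Upsilon_N},\qquad
\Upsilon_N=\bigg(\int_{\SN_-}\theta_1^2\,d\sigma\bigg)^{\!1/2}
=\sqrt{\frac{\omega_{N-1}}{2N}}.
\]
A function has \emph{finite energy} in an open set if it is $H^1$ on the
bounded parts of the set and its gradient is square integrable. The
functions of finite energy in $D^-\setminus\overline{B_t^-}$ which vanish
on $\partial D^-$ form the space $\mathcal H_t^-$, endowed with the
Dirichlet norm. The following is \cite[Lemma 1.2]{AFT}; we shall prove it
as well.

\begin{Lemma}\label{l:barU}
Exactly one function
$\overline U\in C^2(\overline{D^-}\setminus\{{\mathbf 0}\})$ belongs to
$\mathcal H_t^-$ for every $t>0$ and satisfies
\begin{equation}\label{eq:barU}
\begin{cases}
-\Delta\overline U=\lambda_0p\,\overline U,&\text{in }D^-,\\
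\overline U=0,&\text{on }\partial D^-\setminus\{{\mathbf 0}\},\\
r^{N-1}\overline U(r\theta)\to\Psi^-(\theta),&\text{uniformly on }\SN_-
\text{ as }r\to0^+.
\end{cases}
\end{equation}
\end{Lemma}

\begin{Theorem}[{\cite[Theorem 1.3]{AFT}}]\label{t:main}
Under hypotheses \eqref{eq:p}--\eqref{eq:nonres}, the eigenfunctions in
\eqref{eq:ue} satisfy
\begin{equation}\label{eq:main}
\frac{e^{\mu_1/\e}\,u_\e}{\e^N}\to
\bigg(\int_{\SN_-}\widehat\Phi\,\Psi^-\,d\sigma\bigg)
\bigg(\int_\Sigma\Phi(1,x')\psi_1(x')\,dx'\bigg)
\frac{\partial u_0}{\partial x_1}({\mathbf e}_1)\;\overline U
\qquad\text{as }\e\to0^+.
\end{equation}
The convergence holds in the norm of $\mathcal H_t^-$ for each $t>0$, and
in $C^2(\overline{B_{t_2}^-\setminus B_{t_1}^-})$ whenever $0<t_1<t_2$.
\end{Theorem}

We take as unknowns the traces of $u_\e$ on the two ends of the tube.
After scaling, each junction is described by the same bounded operator
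$\G$ on $L^2(\Sigma)$, which does not depend on $\e$, and the tube by two
explicit diagonal operators. The result is the exact system
\eqref{eq:left}--\eqref{eq:right}. It is triangular up to terms of small
norm, so the right trace is determined by $u_0$ and the left trace by the
right one. Poisson's formula and the Fredholm alternative then recover
$u_\e$ in $D^-$.

Reducing a problem to its interfaces by means of transversal modes is the
classical mode matching method of waveguide theory; see Delitsyn and
Grebenkov \cite{DG} for its use in localization problems. Modal
expansions in a thin neck also appear in \cite{DGM}, following
\cite{BHM}, and the first mode is tracked in \cite{AFT}. The variational
problem behind $\G$ is the one by which $\Phi$ is constructed in
\cite[Lemma 2.4]{FT}; it also underlies the compliance of \cite{AFT2} and
the torsional rigidity of \cite{AO}. What we add is the observation that
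both traces of $u_\e$ itself can be expressed exactly through $\G$, which
makes the frequency and blow-up analysis unnecessary.

Section \ref{sec:profiles} introduces $\G$, gives formulas for the three
profiles and proves Lemma \ref{l:barU}. In Section \ref{sec:traces} we
derive the system for the traces, let $\e\to0^+$ in it, and obtain
Theorem \ref{t:main}.

\section{Representation of the limit profiles}\label{sec:profiles}

From now on $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar
product and the norm (or operator norm) of $L^2(\Sigma)$, and $\one$ is
the constant function $1$ on $\Sigma$. Constants $C$ do not depend on
$\e$. The Poisson kernel of $D^-$ with pole at the origin is
\begin{equation}\label{eq:K}
K(x)=-\frac{2}{\omega_{N-1}}\,\frac{x_1}{|x|^N}
=\frac{|x|^{1-N}}{N\Upsilon_N}\,\Psi^-\Big(\frac x{|x|}\Big).
\end{equation}
We shall use four textbook facts (see \cite{ABR,GT} for harmonic
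functions and elliptic estimates).

\begin{enumerate}
\item[(A)] If $\Omega=D^-$ or $\Omega=\widehat D$, a function of finite
energy in $\Omega$ with zero trace on $\partial\Omega$ lies in
$\Di\Omega$. Indeed, by Sobolev's inequality its zero extension is in
$L^{2^*}(\R^N)$ up to an additive constant. The constant is zero since
$\R^N\setminus\Omega$ has infinite measure, and one concludes by cutting
off at infinity.

\item[(B)] A harmonic $H^1$ function vanishing on a flat piece of the
boundary extends harmonically across it by odd reflection. In particular,
if $g\in\Di{D^\pm}$ is harmonic in $B_3^\pm$, then
$\|g\|_{C^1(\overline{B_1^\pm})}\leq C\|\nabla g\|_{L^2(D^\pm)}$.

\item[(C)] A harmonic function of finite energy in $D^-$ whose trace $f$
has compact support equals $\int_{\R^{N-1}}K(x_1,x'-y)f(y)\,dy$. Indeed,
this integral has finite energy because $f\in H^{1/2}(\R^{N-1})$, so by
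(A) the difference is a harmonic element of $\Di{D^-}$.

\item[(D)] Let $0<t_1<t_2$ and
$Q=B_{2t_2}^-\setminus\overline{B_{t_1/2}^-}$. If $w\in H^1(Q)$ vanishes
on $\partial D^-$ and solves $-\Delta w=\lambda pw+h$ with
$h\in C^1(\overline Q)$, then
\[
\|w\|_{C^2(\overline{B_{t_2}^-\setminus B_{t_1}^-})}
\leq C\big(\|w\|_{L^2(Q)}+\|h\|_{C^1(\overline Q)}\big),
\]
uniformly for $\lambda$ in a bounded set. This is local elliptic
regularity, as $p\in C^1$.
\end{enumerate}

\subsection{The profiles at the junctions}

For $\varphi\in C_{\rm c}^\infty(\widehat D)$, the Poincar\'e inequality
on $\Sigma$ gives
\[
\|\varphi(0,\cdot)\|^2
=-2\int_{(0,\infty)\times\Sigma}\varphi\,\partial_1\varphi\,dx
\leq\int_{(0,\infty)\times\Sigma}
\Big(\mu_1\varphi^2+\frac{|\partial_1\varphi|^2}{\mu_1}\Big)dx
\leq\frac1{\mu_1}\int_{\widehat D}|\nabla\varphi|^2dx.
\]
By the Riesz theorem, to each $q\in L^2(\Sigma)$ there corresponds a
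unique $Z_q\in\Di{\widehat D}$ with
\begin{equation}\label{eq:Zq}
\int_{\widehat D}\nabla Z_q\cdot\nabla\varphi\,dx
=\langle q,\varphi(0,\cdot)\rangle
\qquad\text{for all }\varphi\in C_{\rm c}^\infty(\widehat D),
\end{equation}
and
\[
\G:L^2(\Sigma)\to L^2(\Sigma),\qquad \G q=Z_q(0,\cdot),
\]
is a linear operator with $\|\G\|\leq1/\mu_1$. The next lemma computes
the trace of a harmonic function on the aperture
$\Sigma_0=\{0\}\times\Sigma$ in terms of $\G$.

\begin{Lemma}\label{l:jump}
Let $Z\in\Di{\widehat D}$ be harmonic in $\widehat D\setminus\Sigma_0$,
and let $v$ be harmonic in an open set $O$ with
$\Sigma_0\subset O\subset\widehat D$. Suppose that $s=v-Z$ has zero trace
on $\Sigma_0$ and that
\[
q:=\partial_1s(0^+,\cdot)-\partial_1s(0^-,\cdot)\in L^2(\Sigma).
\]
Then $Z=Z_q$, and therefore $v(0,\cdot)=\G q$.
\end{Lemma}

\begin{proof}
The function $s$ is harmonic in $O\setminus\Sigma_0$. By (B) it is smooth
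up to $\Sigma_0$ from either side, so the definition of $q$ makes sense.
If $\varphi\in C_{\rm c}^\infty(O)$, integration by parts on each side of
$\Sigma_0$ gives
\[
\int_O\nabla Z\cdot\nabla\varphi\,dx
=-\int_O\nabla s\cdot\nabla\varphi\,dx
=\langle q,\varphi(0,\cdot)\rangle .
\]
If $\varphi\in C_{\rm c}^\infty(\widehat D\setminus\Sigma_0)$, both
$\int_{\widehat D}\nabla Z\cdot\nabla\varphi\,dx$ and
$\langle q,\varphi(0,\cdot)\rangle$ are zero. By a partition of unity,
$Z$ satisfies \eqref{eq:Zq}.
\end{proof}

\begin{Corollary}\label{c:profiles}
The profiles $\Phi$ and $\widehat\Phi$ exist and are unique, and
\begin{equation}\label{eq:profiles}
\Phi(1,\cdot)=\G\one,\qquad \widehat\Phi(0,\cdot)=2\mu_1\,\G\psi_1.
\end{equation}
\end{Corollary}

\begin{proof}
Consider on $\widehat D$ the two pairs
\[
v(x)=\Phi(1-x_1,x'),\quad
s(x)=\begin{cases}-x_1,&x_1<0,\\0,&x_1\geq0,\end{cases}
\]
and
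\[
v(x)=\widehat\Phi(x),\quad
s(x)=\begin{cases}0,&x_1<0,\\
2\sinh(\mu_1x_1)\psi_1(x'),&x_1\geq0.\end{cases}
\]
In both cases $s$ is harmonic off $\Sigma_0$ and vanishes on
$\Sigma_0\cup\partial\widehat D$. The jump of $\partial_1s$ is $q=\one$
in the first case and $q=2\mu_1\psi_1$ in the second. By (A) and
Sobolev's inequality, the boundary condition together with
\eqref{eq:Phi}, respectively \eqref{eq:hatPhi}, is equivalent to
$v-s\in\Di{\widehat D}$. Lemma \ref{l:jump} thus forces $v=s+Z_q$, which
gives uniqueness and \eqref{eq:profiles}. Conversely, the same
integration by parts shows that $s+Z_q$ is harmonic in $\widehat D$,
which gives existence.
\end{proof}

\subsection{The profile in the left half-space}

For $t>0$ write
\[
\|w\|_t=\|\nabla w\|_{L^2(D^-\setminus B_t^-)}
+\|w\|_{L^{2^*}(D^-\setminus B_t^-)}.
\]
Since $K$ is smooth in $\R^N\setminus\{{\mathbf 0}\}$ and homogeneous of
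degree $1-N$, we have $\|K\|_t<+\infty$ and
\begin{equation}\label{eq:Kshift}
|K(x-z)-K(x)|+|x|\,|\nabla K(x-z)-\nabla K(x)|\leq C|z|\,|x|^{-N}
\qquad\text{if }|x|\geq2|z|.
\end{equation}
Hence the harmonic functions
\[
\Po_\e f(x)=\int_\Sigma K(x_1,x'-\e y)f(y)\,dy,\qquad
x\in D^-,\ f\in L^2(\Sigma),
\]
satisfy
\begin{equation}\label{eq:Pe}
\big\|\Po_\e f-\langle f,\one\rangle K\big\|_t\leq C_t\,\e\,\|f\|
\qquad\text{for }0<\e\leq t/2.
\end{equation}

Next we take the weight into account. Let
$X=L^{2^*}(D^-\setminus B_3^-)$. As $p\in L^{N/2}$ vanishes in $B_3^-$,
for $w\in X$ the product $pw$ is a well defined element of
$L^{2N/(N+2)}(D^-)$. Let $Aw\in\Di{D^-}$ solve $-\Delta(Aw)=pw$. The
operator $A:X\to\Di{D^-}$ is bounded. As an operator on $\Di{D^-}$ it is
compact, by Rellich's theorem and approximation of $p$ in $L^{N/2}$ by
bounded weights with compact support. By \eqref{eq:nonres} and the
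Fredholm alternative, $I-\lambda_0A$ is invertible on $\Di{D^-}$.
Consequently
\begin{equation}\label{eq:R}
R_\lambda=\lambda(I-\lambda A)^{-1}A:X\to\Di{D^-}
\quad\text{is defined and norm continuous for $\lambda$ near $\lambda_0$}.
\end{equation}
By construction, $g=R_\lambda w$ is the only solution in $\Di{D^-}$ of
$-\Delta g=\lambda p\,(g+w)$.

\begin{proof}[Proof of Lemma \ref{l:barU}]
Set
\begin{equation}\label{eq:formulaU}
\overline U=N\Upsilon_N\,(K+R_{\lambda_0}K).
\end{equation}
This function solves the equation in \eqref{eq:barU}, lies in every
$\mathcal H_t^-$, and is in $C^2(\overline{D^-}\setminus\{{\mathbf 0}\})$
by (D). By (B), $R_{\lambda_0}K$ is bounded near the origin, so the last
condition in \eqref{eq:barU} follows from \eqref{eq:K}.

Let $V$ be the difference of two solutions. Its odd extension is harmonic
in $B({\mathbf 0},3)\setminus\{{\mathbf 0}\}$ and is $o(|x|^{1-N})$ at
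the origin. The singular terms of its Laurent series
\cite[Chapter 10]{ABR} have the form $|x|^{2-N-m}Y_m(x/|x|)$, with $Y_m$
a spherical harmonic of degree $m\geq0$. Integrating $V$ against $Y_m$ on
small spheres, we find $Y_m=0$ for $m\geq1$ by the growth bound, and
$Y_0=0$ by oddness. So the singularity is removable and $V\in\Di{D^-}$ by
(A). Then $V=0$ by \eqref{eq:nonres}.
\end{proof}

The first factor in \eqref{eq:main} can also be expressed on the
aperture. The radial equation used for this purpose is taken from
\cite[Section 3]{AFT}.

\begin{Lemma}\label{l:dipole}
$\displaystyle\langle\widehat\Phi(0,\cdot),\one\rangle
=N\Upsilon_N\int_{\SN_-}\widehat\Phi\,\Psi^-\,d\sigma$.
\end{Lemma}

\begin{proof}
The function
$\eta(r)=\int_{\SN_-}\widehat\Phi(r\theta)\Psi^-(\theta)\,d\sigma$ is
continuous on $[1,+\infty)$, because $\widehat\Phi$ has finite energy in
$D^-$. Since $-\Delta_{\SN}\Psi^-=(N-1)\Psi^-$, it solves
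$r^2\eta''+(N-1)(r\eta'-\eta)=0$ for $r>1$, so it is a linear combination
of $r$ and $r^{1-N}$. On the other hand, (C), \eqref{eq:Kshift} and
\eqref{eq:K} give
\[
\eta(r)=\frac{\langle\widehat\Phi(0,\cdot),\one\rangle}{N\Upsilon_N}\,
r^{1-N}+O(r^{-N})\qquad\text{as }r\to+\infty.
\]
The remainder must therefore vanish identically, and we take $r=1$.
\end{proof}

\section{Asymptotic behavior of the traces}\label{sec:traces}

Our unknowns are the two elements of $L^2(\Sigma)$
\[
f_\e^-(y)=u_\e(0,\e y),\qquad f_\e^+(y)=u_\e(1,\e y).
\]
Let $g_\e^\pm$ be the orthogonal projection of $u_\e$ onto $\Di{D^\pm}$.
Then $u_\e-g_\e^\pm$ is harmonic in $D^\pm$, and
$-\Delta g_\e^\pm=\lambda_\e p\,u_\e$ there. In particular $g_\e^\pm$ is
harmonic in $B_3^\pm$, and by (B) we may define the inner normal
derivatives
\[
q_\e^-(y)=-\partial_1g_\e^-(0,\e y),\qquad
q_\e^+(y)=\partial_1g_\e^+(1,\e y),\qquad y\in\Sigma.
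\]
Since $u_0\in\Di{D^+}$, \eqref{eq:ue} implies $g_\e^+\to u_0$ in
$\Di{D^+}$, hence in $C^1(\overline{B_1^+})$ by (B). Therefore
\begin{equation}\label{eq:qplus}
q_\e^+\to a\one\quad\text{in }L^2(\Sigma),\qquad\text{where }
a=\frac{\partial u_0}{\partial x_1}({\mathbf e}_1).
\end{equation}
On the left, everything is determined by the trace $f_\e^-$.

\begin{Lemma}\label{l:left}
For small $\e$,
\begin{equation}\label{eq:repr}
u_\e=\e^{N-1}\big(\Po_\e f_\e^-+R_{\lambda_\e}\Po_\e f_\e^-\big)
\ \text{ in }D^-,\qquad\text{and}\qquad
\|q_\e^-\|\leq C\e^{N-1}\|f_\e^-\|.
\end{equation}
\end{Lemma}

\begin{proof}
By (C) and a change of variables, $w:=u_\e-g_\e^-$ equals
$\e^{N-1}\Po_\e f_\e^-$ in $D^-$. Since
$-\Delta g_\e^-=\lambda_\e p\,(g_\e^-+w)$, we have
$g_\e^-=R_{\lambda_\e}w$, which proves the identity. By (B),
\eqref{eq:R}, and \eqref{eq:Pe} with $t=3$,
\[
\|q_\e^-\|\leq C\|\nabla g_\e^-\|_{L^2(D^-)}\leq C\|w\|_X
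\leq C\e^{N-1}\|f_\e^-\|.\qedhere
\]
\end{proof}

The tube enters through the diagonal operators on $L^2(\Sigma)$ given by
\[
E_\e\psi_j=e^{-\mu_j/\e}\,\psi_j,\qquad
S_\e\psi_j=\frac{\mu_j}{\sinh(\mu_j/\e)}\,\psi_j .
\]
The function $\mu\mapsto\mu/\sinh(\mu/\e)$ decreases on $(0,+\infty)$,
and $\mu_2>\mu_1$. Hence, as $\e\to0^+$,
\begin{equation}\label{eq:S}
\|E_\e\|+\|S_\e\|\leq Ce^{-\mu_1/\e},\qquad
e^{\mu_1/\e}S_\e\to2\mu_1\langle\,\cdot\,,\psi_1\rangle\psi_1
\quad\text{in operator norm}.
\end{equation}
The following exact identities are the core of the proof.

\begin{Proposition}\label{p:system}
The traces satisfy
\begin{align}
\label{eq:left}
f_\e^-&=\G\big(\e q_\e^-+S_\e(f_\e^+-E_\e f_\e^-)\big),\\
\label{eq:right}
f_\e^+&=\G\big(\e q_\e^++S_\e(f_\e^--E_\e f_\e^+)\big).
\end{align}
\end{Proposition}

\begin{proof}
Let $L=1/\e$ and $v(x)=u_\e(\e x)$. By \eqref{eq:p2}, $v$ is harmonic in
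the open set $O=B_3^-\cup([0,L)\times\Sigma)$. We split $v$ as required
by Lemma \ref{l:jump}.

The coefficient $v_j(t)=\langle v(t,\cdot),\psi_j\rangle$ is continuous
on $[0,L]$, solves $v_j''=\mu_j^2v_j$, and has end values
$\langle f_\e^-,\psi_j\rangle$ and $\langle f_\e^+,\psi_j\rangle$.
Solving these equations, we find $v=Z+s$ in $(0,L)\times\Sigma$, where
\[
Z(t,\cdot)=\sum_{j\geq1}\langle f_\e^-,\psi_j\rangle\,e^{-\mu_jt}\psi_j,
\qquad
s(t,\cdot)=\sum_{j\geq1}\langle f_\e^+-E_\e f_\e^-,\psi_j\rangle\,
\frac{\sinh(\mu_jt)}{\sinh(\mu_jL)}\,\psi_j .
\]
Because of the exponential factors, the second series converges in
$C^1([0,L/2];H^1_0(\Sigma))$, and the first in
$H^1((\delta,+\infty)\times\Sigma)$ for every $\delta>0$. Thus $Z$ is
defined and harmonic in the whole half-cylinder
$(0,+\infty)\times\Sigma$, and vanishes on its lateral boundary. In $D^-$
we put
\[
s(x)=g_\e^-(\e x),\qquad Z=v-s,
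\]
so that $Z$ is harmonic in $D^-$ too.

The function $s$ has zero trace on $\{x_1=0\}$ from both sides. Hence
$s$, and with it $Z=v-s$, has finite energy in
$\widehat D\cap\{x_1<L/2\}$. It follows that $Z$ has finite energy in all
of $\widehat D$. As it vanishes on $\partial\widehat D$, it belongs to
$\Di{\widehat D}$ by (A). Finally,
\[
\partial_1s(0^+,\cdot)=S_\e(f_\e^+-E_\e f_\e^-),\qquad
\partial_1s(0^-,\cdot)=-\e q_\e^-,
\]
and Lemma \ref{l:jump} yields \eqref{eq:left}.

The reflection $x_1\mapsto1-x_1$ preserves $\Omega^\e$ and condition
\eqref{eq:p2}, and exchanges the superscripts $+$ and $-$. So the same
argument, applied to $u_\e(1-x_1,x')$, gives \eqref{eq:right}.
\end{proof}

It remains to let $\e\to0^+$. Put
\[
\gamma=\int_\Sigma\Phi(1,x')\psi_1(x')\,dx',\qquad
F_\e^+=\frac{f_\e^+}{\e},\qquad F_\e^-=\frac{e^{\mu_1/\e}f_\e^-}{\e}.
\]

\begin{Proposition}\label{p:limits}
As $\e\to0^+$, we have $F_\e^+\to a\,\Phi(1,\cdot)$ and
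$F_\e^-\to a\gamma\,\widehat\Phi(0,\cdot)$ in $L^2(\Sigma)$.
\end{Proposition}

\begin{proof}
All remainders are measured in $L^2(\Sigma)$.

\smallskip\noindent{\bf Step 1:} the right trace controls the left one.
By \eqref{eq:repr} and \eqref{eq:S},
\[
\|e^{\mu_1/\e}q_\e^-\|+\|S_\e E_\e F_\e^-\|\leq C\e^N\|F_\e^-\|.
\]
So \eqref{eq:left}, multiplied by $e^{\mu_1/\e}/\e$, reads
\begin{equation}\label{eq:Fminus}
F_\e^-=\G\big(e^{\mu_1/\e}S_\e F_\e^+\big)+O\big(\e^N\|F_\e^-\|\big).
\end{equation}
For small $\e$ the remainder can be absorbed, and
$\|F_\e^-\|\leq C\|F_\e^+\|$.

\smallskip\noindent{\bf Step 2:} the limit on the right.
Divide \eqref{eq:right} by $\e$. By Step 1 and \eqref{eq:S},
\[
F_\e^+=\G q_\e^++\G S_\e\big(e^{-\mu_1/\e}F_\e^--E_\e F_\e^+\big)
=\G q_\e^++O\big(e^{-2\mu_1/\e}\|F_\e^+\|\big).
\]
By \eqref{eq:qplus}, $F_\e^+$ is bounded and tends to $a\,\G\one$, which
is $a\,\Phi(1,\cdot)$ by \eqref{eq:profiles}.

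\smallskip\noindent{\bf Step 3:} the limit on the left.
Now $F_\e^-$ is bounded as well, so the remainder in \eqref{eq:Fminus}
tends to zero. By \eqref{eq:S}, Step 2 and \eqref{eq:profiles},
\[
F_\e^-\to2\mu_1\,\langle a\,\Phi(1,\cdot),\psi_1\rangle\,\G\psi_1
=a\gamma\,\widehat\Phi(0,\cdot).\qedhere
\]
\end{proof}

\begin{remark}\label{r:constant}
The coefficient of $\overline U$ in \eqref{eq:main} is positive. Indeed,
$\G$ is symmetric, because
$\langle q,\G q'\rangle=\int_{\widehat D}\nabla Z_q\cdot\nabla Z_{q'}\,dx$.
So \eqref{eq:profiles} gives
$\langle\widehat\Phi(0,\cdot),\one\rangle=2\mu_1\gamma$, and by Lemma
\ref{l:dipole} the coefficient equals
\[
\frac{2\mu_1\gamma^2}{N\Upsilon_N}\,
\frac{\partial u_0}{\partial x_1}({\mathbf e}_1).
\]
Testing \eqref{eq:Zq} for $q=\one$ with the negative part of $Z_\one$
shows that $\G\one\geq0$. Moreover $\G\one\neq0$, since
$\langle\one,\G\one\rangle=\int_{\widehat D}|\nabla Z_\one|^2dx>0$. Hence
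$\gamma=\langle\G\one,\psi_1\rangle>0$. In particular, for every $k>0$,
Theorem \ref{t:main} gives the exact size of the normalization
$\|u_\e\|_{L^2(D^-\cap\partial B_k^-)}$ used in \cite{FT,AFT}, and the
convergence of the whole normalized family.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $W_\e=\e^{-N}e^{\mu_1/\e}u_\e$ and
$c=a\gamma\int_{\SN_-}\widehat\Phi\,\Psi^-\,d\sigma$. By Proposition
\ref{p:limits} and Lemma \ref{l:dipole}, $F_\e^-$ is bounded and
$\langle F_\e^-,\one\rangle\to cN\Upsilon_N$. By \eqref{eq:Pe}, then,
$\Po_\e F_\e^-\to cN\Upsilon_NK$ in every norm $\|\cdot\|_t$, and in
particular in $X$. By \eqref{eq:R},
$R_{\lambda_\e}\Po_\e F_\e^-\to cN\Upsilon_NR_{\lambda_0}K$ in
$\Di{D^-}$. Now \eqref{eq:repr} and \eqref{eq:formulaU} give
\[
W_\e=\Po_\e F_\e^-+R_{\lambda_\e}\Po_\e F_\e^-\ \longrightarrow\
cN\Upsilon_N\,(K+R_{\lambda_0}K)=c\,\overline U
\]
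in $\|\cdot\|_t$, hence in $\mathcal H_t^-$, for every $t>0$. Finally,
$w=W_\e-c\,\overline U$ vanishes on $\partial D^-\cap\{|x|>\e\}$ and
solves
\[
-\Delta w=\lambda_\e p\,w+(\lambda_\e-\lambda_0)\,c\,p\,\overline U
\qquad\text{in }D^-.
\]
By (D), it tends to zero in
$C^2(\overline{B_{t_2}^-\setminus B_{t_1}^-})$ whenever $0<t_1<t_2$.
\end{proof}

\end{document}
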